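\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}

\newcommand{\UG}[1]{U\!G({#1})}
\newcommand{\trv}[1]{\tau({#1})}
\newcommand{\qed}{\hspace*{\fill} $\Box$}

\begin{document}

\title{{\bf Disjoint directed and undirected cycles:\\ a short proof of the dichotomy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  Let $\trv{D}$ be the least number of vertices meeting all dicycles of a digraph $D$.
  We consider the problem of finding a dicycle of $D$ and a cycle of the underlying graph
  which have no vertex in common.
  Bang-Jensen, Kriesell, Maddaloni, and Simonsen proved that it is solvable in polynomial time
  if $\trv{D}\neq 1$, or if $\trv{D}=1$ and only a bounded number of vertices lie on all dicycles,
  and that it is ${\cal NP}$-complete for $\trv{D}=1$.
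  Their proof rests on the structure theory of digraphs without two disjoint dicycles.
  We give a short proof which needs none of this theory.
  Both polynomial cases, including that of strongly connected digraphs with $\trv{D}\geq 2$,
  follow from one exchange argument and one maximum flow computation.
\end{abstract}

\section{Introduction}

Our digraphs are finite, with loops and multiple arcs allowed; for undefined terms see \cite{BG}.
Throughout, $G=\UG{D}$ is the {\em underlying graph} of the digraph $D$. It has one edge for each arc,
so that a loop, or two arcs joining the same two vertices, form a cycle of $G$.
The words {\em dicycle} and {\em dipath} refer to $D$, and {\em cycle} and {\em path} refer to $G$.
A dipath may consist of a single vertex.
If $P$ is a dipath or a dicycle, then $P[u,v]$ is its part from $u$ to $v$, and $P(u,v)$ is the same part
without $u$ and $v$. For a subdigraph $H$ we abbreviate $G-V(H)$ to $G-H$.

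The {\em dicycle transversal number} $\trv{D}$ is the least number of vertices whose deletion leaves no dicycle.
If $\trv{D}=1$, then the vertices lying on all dicycles are called {\em transversal vertices}.

{\sc Lov\'asz} \cite{Lovasz} described the graphs without two disjoint cycles, and {\sc McCuaig} \cite{McCuaig}
described the digraphs without two disjoint dicycles. The following question lies between the two.

\begin{problem}
  \label{P1}
  Does a given digraph $D$ have a dicycle $B$ such that $\UG{D}$ has a cycle $C$ which is vertex-disjoint from $B$?
\end{problem}

We call such a pair $(B,C)$ a {\em solution}, and we call a dicycle {\em good} if it belongs to a solution.
Thus $B$ is good if and only if $G-B$ is not a forest. In linear time we can test this and, if $B$ is good, find $C$.

Problem \ref{P1} grew out of the work of {\sc Bang-Jensen} and {\sc Kriesell} on mixed linkages \cite{BK09}.
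In \cite{BK11} they solved it in polynomial time for strongly connected digraphs, using {\sc McCuaig}'s theory and
{\sc Thomassen}'s theorem on $2$-linkages in acyclic digraphs \cite{Thomassen85}.
Together with {\sc Maddaloni} and {\sc Simonsen} they then settled the general case.

\begin{theorem}\cite{BKMS}
  \label{main}
  \begin{itemize}
    \item[(i)] Problem \ref{P1} is solvable in polynomial time for digraphs with $\trv{D}\neq 1$.
    \item[(ii)] For every fixed $k$, it is solvable in polynomial time for digraphs with $\trv{D}=1$
      and at most $k$ transversal vertices.
    \item[(iii)] It is ${\cal NP}$-complete, even for digraphs with $\trv{D}=1$.
  \end{itemize}
  In (i) and (ii), a solution is found if there is one.
\end{theorem}

The proof of (i) in \cite{BKMS} starts from the classification in \cite{BK11} of the strongly connected
no-instances with $\trv{D}=2$ into vaults, multiwheels, and trivaults, and gives an algorithm for each family.
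Part (ii) has a separate proof.

Here we prove Theorem \ref{main} using only the max-flow min-cut theorem and the ${\cal NP}$-completeness of {\sc 3SAT}.
The idea is to fix $s$ suitable disjoint dipaths and to show that every yes-instance has a good dicycle
which meets them in at most $3s$ pieces. All such dicycles can be listed.
Three dipaths suffice for (i), and $3k$ suffice for (ii).
The price is a larger exponent in the running time than in \cite{BKMS}, and we obtain no description of the no-instances.

Several ingredients are due to others.
Choosing a solution with as few arcs as possible outside a path system, and then rerouting both of its cycles,
is the method by which (ii) is proved in \cite{BKMS}. There it is applied to maximum systems of openly disjoint dipaths
in an acyclic digraph. What we add is a count which needs no acyclicity (Lemma \ref{segments}),
and a choice of dipaths which makes it apply to (i).
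That choice uses three dicycles without a common vertex. Their existence for $\trv{D}\geq 2$ goes back to
{\sc Kosaraju} \cite{Kosaraju}, see also \cite{Thomassen87}; we derive it directly.
Our proof of (iii) is the reduction of \cite{BKMS}, shortened by merging its two steps and by letting
tautological clauses exclude the unwanted cycles.

Section \ref{S2} contains the tools. Parts (i), (iii), and (ii) are proved in
Sections \ref{S3}, \ref{S4}, and \ref{S5}, respectively.

\section{Digraphs with a small system of dipaths}
\label{S2}

Let ${\cal P}$ be a set of pairwise disjoint dipaths of $D$, let $F$ be their union, and let $U:=V(F)$.
We call ${\cal P}$ an {\em admissible system} if $G-U$ is a forest and every $P\in{\cal P}$ has at least one
of the following properties.
\begin{itemize}
  \item[(a)] $G-(U\setminus V(P))$ is a forest.
  \item[(b)] Every dicycle which meets $P$ contains all vertices of $P$.
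\end{itemize}
The {\em segments} of a dicycle $B$ are the components of the digraph $B\cap F$, formed by the common vertices and
the common arcs. Each segment is a subpath both of $B$ and of a member of ${\cal P}$.

\begin{lemma}
  \label{segments}
  Let ${\cal P}$ be an admissible system of $s$ dipaths. If $D$ has a good dicycle, then it has a good dicycle
  with at most $3s$ segments.
\end{lemma}

{\bf Proof.}
The {\em cost} of a subgraph is the number of its arcs not in $F$.
Take a solution $(B,C)$ for which the sum of the costs of $B$ and $C$ is minimum.

Let $S,S'$ be segments of $B$ which follow each other on some $P\in{\cal P}$, let $u$ be the last vertex of $S$,
and let $v$ be the first vertex of $S'$. We call $R:=P(u,v)$ the {\em gap} between $S$ and $S'$.
Gaps are disjoint from $B$ and from each other. Hence
\[ B_R:=P[u,v]\cup B[v,u] \]
is a dicycle. Since $S\neq S'$, the path $B[u,v]$ differs from $P[u,v]$, the only path from $u$ to $v$ in the forest $F$.
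So $B[u,v]$ has positive cost, and $B_R$ is cheaper than $B$.

\medskip

{\bf Claim 1.} For every gap $R$, the intersection $C\cap R$ is a nonempty path.

If $C$ missed $R$, then $(B_R,C)$ would be a cheaper solution.
If $C\cap R$ were disconnected, then some subpath $R'$ of $R$ would join two distinct vertices of $C$
and have no arc and no internal vertex on $C$. As $F$ is a forest, both paths in $C$ between the ends of $R'$
would have positive cost. Replacing one of them by $R'$ would give a cheaper cycle disjoint from $B$.
This proves Claim 1.

\medskip

Call a segment {\em inner} if it is neither the first nor the last segment on its member of ${\cal P}$.

\medskip

{\bf Claim 2.} If a segment $S$ is not the last one on its dipath $P\in{\cal P}$,
then the segment $S''$ which follows $S$ on $B$ is not inner.

Let $S'$ be the next segment on $P$, and let $u,v,R$ be as above.
By Claim 1, $R$ is nonempty. So $B$ shows that $P$ violates (b), and therefore $P$ satisfies (a).
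It follows that the cycle $P[u,v]\cup B[u,v]$ has a vertex in $U\setminus V(P)$.
This vertex is on $B(u,v)$, so $B(u,v)$ contains a segment. In particular it contains $S''$, and $S''\neq S,S'$.

Suppose that $S''$ is inner, say on $Q\in{\cal P}$ (possibly $Q=P$).
The gaps $R_1$ and $R_2$ immediately before and after $S''$ are both different from $R$.
By Claim 1, $C$ has a last vertex $c_1$ on $R_1$ and a first vertex $c_2$ on $R_2$.
Also by Claim 1, $C-R$ is a path, so it contains a path $M$ between $c_1$ and $c_2$.
As $Q(c_1,c_2)$ misses $C$, the union
\[ C':=M\cup Q[c_1,c_2] \]
is a cycle, and it costs no more than $C$.
Now $M$ misses $B$ and $R$. The vertices of $Q[c_1,c_2]$ lie on $R_1$, $S''$, and $R_2$,
and each of these misses $B[v,u]$ and $R$.
Hence $(B_R,C')$ is a cheaper solution. This contradiction proves Claim 2.

\medskip

By Claim 2, the segment preceding an inner segment on $B$ is the last one on its member of ${\cal P}$.
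So at most $s$ segments are inner, and clearly at most $2s$ are not.
\qed

\begin{lemma}
  \label{search}
  Given an admissible system of $s$ dipaths, we can find a solution, or decide that there is none,
  in time $|A(D)|^{6s}$ times a polynomial in the size of $D$.
\end{lemma}

{\bf Proof.}
Every dicycle meets $U$, because $G-U$ is a forest.
A dicycle with $t$ segments consists of these and of $t$ connecting pieces,
each of which has at least one arc, has its ends in $U$, and has its internal vertices outside $U$.
Since $G-U$ is a forest, such a piece is determined by its first and its last arc.
The pieces, in cyclic order, determine the ends of the segments, and hence the segments.
So the dicycle is easily rebuilt from a sequence of $2t$ arcs.
We run through all sequences of at most $6s$ arcs and test each dicycle obtained in this way for being good.
By Lemma \ref{segments}, we succeed if there is a solution.
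\qed

\bigskip

Our admissible systems will be taken from the two dicycles of the next lemma.

\begin{lemma}
  \label{two}
  If $D$ has a dicycle, then we can find in polynomial time two dicycles $W_1,W_2$, not necessarily distinct,
  such that $X:=V(W_1)\cap V(W_2)$ is nonempty and
  \begin{itemize}
    \item[(i)] every dicycle which meets $X$ contains all of $X$,
    \item[(ii)] $W_1$ and $W_2$ visit $X$ in the same cyclic order.
  \end{itemize}
\end{lemma}

{\bf Proof.}
For a vertex $a$ on a dicycle, let $X(a)$ be the set of vertices which lie on every dicycle through $a$.
It can be computed by deleting one vertex at a time and checking whether a dicycle through $a$ remains.
Choose $a$ with $|X(a)|$ minimum and put $X:=X(a)$.
If $x\in X$, then every dicycle through $a$ passes through $x$, so $X(x)\subseteq X$, and $X(x)=X$ by minimality.
This is (i).

Split $a$ into a source, which takes the arcs leaving $a$, and a sink, which takes the arcs entering $a$.
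Give capacity $1$ to the vertices outside $X$, and capacity $2$ to all other vertices and to all arcs.
There is a dipath from the source to the sink, and by the definition of $X$ no single vertex outside $X$ meets all such dipaths.
So every cut has capacity at least $2$, and the max-flow min-cut theorem (see \cite{BG}) yields an integral flow of value $2$.
From it we get two dicycles $W_1,W_2$ through $a$ which share no vertex outside $X$. Both contain $X$.

Note that every closed directed walk through $a$ contains a dicycle through $a$, and hence all of $X$.
Let $x,y\in X\setminus\{a\}$. If, starting from $a$, the vertex $x$ came before $y$ on $W_1$ but after $y$ on $W_2$,
then the closed walk $W_1[a,x]W_2[x,a]$ would miss $y$. This gives (ii).
\qed

\bigskip

We keep the notation of Lemma \ref{two}. Let $a_0,a_1,\dots,a_{r-1}$ be the vertices of $X$ in their common cyclic order,
let $a_r:=a_0$, and put
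\[ P_i:=W_1(a_{i-1},a_i), \qquad Q_i:=W_2(a_{i-1},a_i) \qquad (1\leq i\leq r). \]
(For $r=1$ this means $W_1-a_0$ and $W_2-a_0$.)
These $2r$ dipaths, some of which may be empty, are pairwise disjoint and disjoint from $X$.

\begin{lemma}
  \label{system}
  Suppose that neither $W_1$ nor $W_2$ is good. Then the nonempty $P_i$ and $Q_i$, together with any dipaths
  whose vertex sets partition $X$, form an admissible system.
\end{lemma}

{\bf Proof.}
Here $U=V(W_1)\cup V(W_2)$, and $G-W_1$ and $G-W_2$ are forests. So $G-U$ is a forest.
Each $P_i$ satisfies (a) because $U\setminus V(P_i)$ contains $V(W_2)$, and symmetrically so does each $Q_i$.
The dipaths within $X$ satisfy (b) by Lemma \ref{two}(i).
\qed

\section{Digraphs \boldmath$D$ with \boldmath$\trv{D}\!\geq\!2$}
\label{S3}

A digraph with $\trv{D}=0$ has no dicycle and is a no-instance. So part (i) of Theorem \ref{main} amounts to the following.

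\begin{theorem}
  \label{tau2}
  If $\trv{D}\geq 2$, then in polynomial time we can find a solution or decide that there is none.
\end{theorem}

{\bf Proof.}
Compute $W_1,W_2$ by Lemma \ref{two}. Since $\trv{D}\geq 2$, we can find a dicycle $W_3$ in $D-a_0$,
and by Lemma \ref{two}(i) it misses all of $X$.
We are done if one of $W_1,W_2,W_3$ is good, so assume that none is. In particular, $W_3$ meets both $W_1$ and $W_2$.

Suppose that $W_3$ has a vertex $p$ on $P_i\cup Q_i$ and a vertex $q$ on $P_j\cup Q_j$, where $i<j$.
Walk from $a_0$ to $p$ along $W_1$ or $W_2$, then to $q$ along $W_3$, and then on to $a_0$ along $W_1$ or $W_2$.
This closed directed walk misses $a_i$ and contains a dicycle through $a_0$, contrary to Lemma \ref{two}(i).
Hence $W_3$ meets $P_i\cup Q_i$ for just one index $i$, and both $P_i$ and $Q_i$ are nonempty.

For $j\neq i$, the paths $W_1[a_{j-1},a_j]$ and $W_2[a_{j-1},a_j]$ have the same ends and lie in the forest $G-W_3$,
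so they coincide. As $P_j$ and $Q_j$ are disjoint, both are empty.
Therefore $W_1-P_i$ is a dipath with vertex set $X$.
By Lemma \ref{system}, the three dipaths $P_i$, $Q_i$, and $W_1-P_i$ form an admissible system,
and we apply Lemma \ref{search} with $s=3$.
\qed

\section{Digraphs \boldmath$D$ with \boldmath$\trv{D}\!=\!1$}
\label{S4}

We turn to part (iii). As in \cite{BKMS}, the dicycle will select a literal from each clause of a formula,
while the cycle runs through the false literals.

\begin{theorem}
  Problem \ref{P1} is ${\cal NP}$-complete for digraphs with $\trv{D}=1$.
\end{theorem}

{\bf Proof.}
A solution can be checked in linear time, so the problem is in ${\cal NP}$.
Take an instance of {\sc 3SAT} with variables $x_1,\dots,x_n$, where $n\geq 3$,
and add the clause $\{x_i,\bar{x}_i\}$ for each $i$. This does not affect satisfiability.
Let $K_1,\dots,K_m$ be all the clauses. We construct $D$ as follows.
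\begin{itemize}
  \item[(i)] Take vertices $v_1,\dots,v_m$ and put $v_0:=v_m$. For each $j$ and each literal $\lambda\in K_j$,
    add a vertex $p_{j,\lambda}$ and the arcs $v_{j-1}p_{j,\lambda}$ and $p_{j,\lambda}v_j$.
  \item[(ii)] Take vertices $u_1,\dots,u_n$ and put $u_0:=u_n$. For each $i$ and each $\lambda\in\{x_i,\bar{x}_i\}$,
    form a path from $u_{i-1}$ to $u_i$ whose internal vertices are the $p_{j,\lambda}$ with $\lambda\in K_j$, in any order.
    Subdivide each of its edges by a new vertex, and direct both halves away from that vertex.
    Call the resulting path $L_\lambda$.
\end{itemize}
Every arc from (ii) starts at a vertex of in-degree $0$. So the dicycles of $D$ are exactly the
\[ v_0\,p_{1,\lambda_1}\,v_1\,p_{2,\lambda_2}\cdots p_{m,\lambda_m}\,v_m
   \qquad\text{with $\lambda_j\in K_j$ for all $j$,} \]
and $\trv{D}=1$. A cycle disjoint from a dicycle must lie in $G-\{v_1,\dots,v_m\}$, which is the union of the $L_\lambda$.
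This graph is a subdivision of an $n$-cycle with all edges doubled.
Each of its cycles $C$ is therefore either some $L_{x_i}\cup L_{\bar{x}_i}$, or consists of exactly one of
$L_{x_i},L_{\bar{x}_i}$ for every $i$.
In both cases, $C$ is disjoint from some dicycle if and only if every clause has a literal $\lambda$ with $L_\lambda\not\subseteq C$.

The added clauses show that no cycle of the first kind satisfies this condition.
The cycles of the second kind correspond bijectively to the truth assignments, $\lambda$ being false when $L_\lambda\subseteq C$,
and for them the condition says that every clause has a true literal.
So $D$ has a solution if and only if the formula is satisfiable. Clearly $D$ can be built in polynomial time.
\qed

\section{Digraphs \boldmath$D$ with \boldmath$\trv{D}\!=\!1$ and few transversal vertices}
\label{S5}

It remains to prove part (ii) of Theorem \ref{main}.

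\begin{theorem}
  If $\trv{D}=1$ and $D$ has at most $k$ transversal vertices, then we can find a solution, or decide that there is none,
  in time $|A(D)|^{18k}$ times a polynomial in the size of $D$.
\end{theorem}

{\bf Proof.}
Compute $W_1,W_2$ by Lemma \ref{two}; again we may assume that neither is good.
A transversal vertex lies on both, so every dicycle meets $X$. By Lemma \ref{two}(i), all vertices of $X$ are
then transversal vertices, and so $r\leq k$.
By Lemma \ref{system}, the nonempty $P_i$ and $Q_i$ and the single vertices of $X$ form an admissible system
of at most $3k$ dipaths. Now apply Lemma \ref{search}.
\qed

\end{document}
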